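\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ol}{\overline}

\begin{document}

\title{Local limit theorem for controlled random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60F05, 60G42, 93E20, 35K55}
\keywords{Anomalous exponent, controlled martingale, dynamic programming principle, local limit theorem, sublinear expectation}

\begin{abstract}
We prove a local limit theorem for the value of an optimally controlled random walk with centered, uniformly elliptic steps. This confirms a conjecture of Armstrong and Zeitouni apart from arithmetic exceptions, which we show do occur. It also extends the theorems of Gnedenko and Stone to sublinear expectations.
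\end{abstract}

\maketitle

\section{Introduction}

In \cite{AZ16}, Armstrong and Zeitouni studied how likely a martingale can be made to end in a given ball. A controller picks the law of each step from a family $\PP$ of centered probability measures on $\R^d$. The largest probability $u_n(x)$ of going from $x$ to $\ol B(0,\delta)$ in exactly $n$ steps satisfies the dynamic programming equation
\begin{equation}\label{eq:dpp}
u_{n+1}(x)=\sup_{\mu\in\PP}\int_{\R^d}u_n(x+y)\,d\mu(y).
\end{equation}
For bounded, uniformly elliptic steps and under a reachability assumption, they proved that $u_n(x)$ is comparable to $\Phi(x,n)=n^{-\alpha}\Phi(x/\sqrt n,1)$ when $\abs x$ is at most of order $\sqrt n$. Here $\Phi$ is the self-similar solution of a fully nonlinear parabolic equation, and the exponent $\alpha$ is typically smaller than $d/2$. They conjectured \cite[Section 2.2]{AZ16} that a full local limit theorem holds in the uniformly elliptic setting: for some $L>0$ and every $r>0$,
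\begin{equation}\label{eq:conj}
\lim_{n\to\infty}\ \sup_{\abs x< r\sqrt n}\ \abs{\frac{u_n(x)}{\Phi(x,n)}-L}=0.
\end{equation}

The missing ingredient in \cite{AZ16} was a regularity theory for \eqref{eq:dpp}. H\"older estimates for difference equations are available on meshes \cite{KT98}, or when the steps have a uniformly distributed component \cite{ABP23}. For a general family, however, such estimates are false. In Section \ref{sec:examples} we give a nonlattice family for which $n^\alpha u_n(0)$ and $n^\alpha u_n(1/2)$ stay apart. Thus \eqref{eq:conj} has exceptions even beyond the obvious periodic ones.

In this paper we prove the local limit theorem for every uniformly elliptic family with enough moments and every continuous, nonnegative, compactly supported pay-off, Theorem \ref{thm:main}. No reachability or aperiodicity is assumed. As in the classical theory, $L$ is a periodic function, and it is constant in the nonlattice case. In that case we obtain \eqref{eq:conj} for all radii $\delta$ outside a countable set, Theorem \ref{thm:ball}. For the class of all uniformly elliptic martingales considered in \cite{AZ16} there are no exceptional radii, and the target may even be a single point. We also treat the minimizing controller, Theorem \ref{thm:min}. The steps need not be bounded: moments of order $q>\max\{2,2\alpha\}$ suffice, and the result can fail both for $q=2$ and for $q=2\alpha$.

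The idea is to trap $u_n$ between the best possible multiples $c_*\Phi$ and $c^*\Phi$. Each of the two bounds is almost attained in every ball of diffusive size, although possibly on a very thin set. By doubling the variables, we show that the upper bound is almost attained at a positive density of separated points. If the walk starts near such a point, the controller can imitate the strategy used from the point itself. A single uncontrolled walk comes near these points with a fixed probability in a short time. Hence, if $c_*<c^*$, the value stays strictly above the lower bound on a whole ball of diffusive size, which is impossible.

Squeezing a solution between multiples of $\Phi$ is the method of \cite{KPV91} and \cite{AT10} for the differential equation. Our comparison functions are those of \cite{AT10,AZ16} with a power in place of the exponential weight. The counting argument is a form of the Aleksandrov--Bakelman--Pucci estimate by sliding paraboloids, cf.\ \cite{Sav07} and \cite{KT98}.

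That martingales can concentrate more than independent sums was shown by Gurel-Gurevich, Peres and Zeitouni \cite{GPZ14}; see also \cite{Ale13,LPS16} for related bounds. Equation \eqref{eq:dpp} also describes sums of independent and identically distributed variables under a sublinear expectation in the sense of Peng \cite{Pen19}. The rate in Peng's central limit theorem has been studied for example in \cite{Kry20,Son26}. Those results concern test functions that vary on the scale $\sqrt n$, whereas our pay-offs live on the scale of a single step.

\section{The comparison method}

\subsection{Background}\label{sec:background}

Let $\PP$ be a nonempty Borel set of probability measures on $\R^d$, $d\ge1$, and let $Y$ have the law $\mu$ under $\E_\mu$. We always assume that there are $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq:elliptic}
\E_\mu Y=0,\qquad \lambda I\le \tfrac12\E_\mu[Y\otimes Y]\le\Lambda I\qquad\text{for all }\mu\in\PP.
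\end{equation}
Set
\[
T^+f(x)=\sup_{\mu\in\PP}\E_\mu f(x+Y),\qquad F^+(X)=\sup_{\mu\in\PP}\tfrac12\E_\mu[Y\cdot XY],
\]
and define $T^-$ and $F^-$ with infima. We write $(T,F)$ for either one of the pairs $(T^\pm,F^\pm)$. The operator $T$ is monotone and positively homogeneous, and
\begin{equation}\label{eq:diff}
T^-(f-g)\le Tf-Tg\le T^+(f-g).
\end{equation}
Given a bounded Borel pay-off $\varphi\ge0$, let $u_n=T^n\varphi$. This is the optimal expected pay-off after $n$ steps. It is semianalytic, and can therefore be integrated against any probability measure, see \cite[Chapters 7 and 8]{BS78}.

By \cite[Theorem 1.1]{AT10}, there are a unique $\alpha>0$ and a unique positive solution of $\partial_t\Phi=F(D^2\Phi)$ in $\R^d\times(0,\infty)$ such that
\[
\Phi(x,t)=t^{-\alpha}\Phi(x/\sqrt t,1),\qquad \Phi(0,1)=1,\qquad \Phi(x,1)\le Ce^{-\abs x^2/C}.
\]
If $F$ is linear, then $\Phi$ is Gaussian and $\alpha=d/2$. Since $F$ is convex or concave, the parabolic Evans--Krylov estimate \cite{Wan92} gives $\sigma\in(0,1)$ such that
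\begin{equation}\label{eq:EK}
\|\Phi\|_{C^{2+\sigma,1+\sigma/2}(B(\xi,1)\times[1,2])}\le Ce^{-\abs\xi^2/C}\qquad\text{for all }\xi\in\R^d.
\end{equation}
Our second standing assumption, which is automatic for uniformly bounded steps, is
\begin{equation}\label{eq:moment}
\sup_{\mu\in\PP}\E_\mu\abs Y^q<\infty\qquad\text{for some }q>\max\{2,2\alpha\}.
\end{equation}

Let $S$ be the closure of the union of the supports of the measures in $\PP$, and let $\G$ be the closed subgroup of $\R^d$ generated by $S-S$. By \eqref{eq:elliptic}, $\G$ spans $\R^d$, and thus $\R^d/\G$ is compact. Fix $s$ such that $S\subset s+\G$. The family is \emph{nonlattice} if $\G=\R^d$, and then we take $s=0$.

\begin{theorem}\label{thm:main}
Let $T=T^+$, and let $\varphi\ge0$ be continuous and compactly supported. There is a continuous $\G$-periodic function $L:\R^d\to[0,\infty)$ such that
\begin{equation}\label{eq:llt}
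\lim_{n\to\infty}\ \sup_{x\in\R^d}\abs{n^\alpha u_n(x)-L(x+ns)\,\Phi(x/\sqrt n,1)}=0.
\end{equation}
Moreover, $L(z)>0$ if and only if $\varphi$ does not vanish identically on $z+\G$.
\end{theorem}

If $\G$ is discrete, then the indicator of a ball agrees on each coset of $\G$ with a continuous pay-off, and the theorem applies coset by coset. For nonlattice families we have the following answer to \eqref{eq:conj}.

\begin{theorem}\label{thm:ball}
Let $T=T^+$ and $\G=\R^d$, and let $\varphi$ be the indicator of $\ol B(0,\delta)$. Then \eqref{eq:llt}, and hence \eqref{eq:conj}, holds with a constant $L>0$ in each of the following cases.
\begin{enumerate}[\upshape (i)]
\item The radius $\delta>0$ lies outside a countable set depending on $\PP$.
\item The radius $\delta>0$ is arbitrary, and there are $\beta,r>0$ such that every $\mu\in\PP$ dominates $\beta$ times the uniform distribution on some ball of radius $r$.
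\item The radius $\delta\ge0$ is arbitrary, and there are $\beta,r>0$ and $j\ge1$ such that every $y\in B(0,r)$ is a sum $y_1+\dots+y_j$, where $\mu_i(\{y_i\})\ge\beta$ for some $\mu_i\in\PP$.
\end{enumerate}
\end{theorem}

The main example in \cite{AZ16} is the family $\mathcal E_{\lambda,M}$ of all measures on $\ol B(0,M)$ that satisfy \eqref{eq:elliptic} with $\Lambda=1$, where $M\ge\sqrt{2d}$. It falls under (iii) unless it reduces to the simple random walk on the line, see Remark \ref{rem:full}. In particular, the largest probability that a martingale with such steps, started from the origin, is at the origin at time $n$ is $(L+o(1))n^{-\alpha}$.

For the rest of the paper, fix $z\in\R^d$ and put
\[
\Gamma_n=z-ns+\G.
\]
If $x\in\Gamma_{n+1}$, then $x+Y\in\Gamma_n$ almost surely under every $\mu\in\PP$. Thus $Tf$ on $\Gamma_{n+1}$ only depends on $f$ on $\Gamma_n$. In the next result $\alpha$ and $\Phi$ are those of $F^-$, also in \eqref{eq:moment}.

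\begin{theorem}\label{thm:min}
Let $T=T^-$, and let $\varphi\ge0$ be continuous and compactly supported. Suppose that $\G$ is discrete, or that
\begin{equation}\label{eq:reach}
\liminf_{n\to\infty}\ \inf_{\Gamma_n\cap B(0,\sqrt n)}n^\alpha u_n>0.
\end{equation}
Then there is $L\ge0$ such that $\sup_{x\in\Gamma_n}\abs{n^\alpha u_n(x)-L\Phi(x/\sqrt n,1)}\to0$.
\end{theorem}

We need one fact from the linear theory. Choose $\mu_1,\mu_2,\ldots\in\PP$ so that the union of their supports is dense in $S$, and set $\nu=\sum_i2^{-i}\mu_i$. This measure is centered, its covariance is finite and nondegenerate, and its support is $S$. Stone's local limit theorem \cite{Sto67}, which covers the lattice, nonlattice and mixed cases, implies that for all $r,R>0$ there is $\theta>0$ such that, for large $k$,
\begin{equation}\label{eq:stone}
\nu^{*k}(B(y,r))\ge\theta k^{-d/2}\qquad\text{if }y\in ks+\G\text{ and }\abs y\le R\sqrt k.
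\end{equation}

\subsection{Steps of the proof}

We first turn $\Phi$ into exact sub- and supersolutions of the dynamic programming equation. They give two constants $c_*\le c^*$, and a way of estimating these constants from information at a single time. The task is then to show that $c_*=c^*$.

Next, in Section \ref{sec:large}, we locate and count the points where the corresponding bounds are almost attained. This reduces the problem to a statement on the scale of a single step. Up to this point the pay-off is merely measurable, and $T$ is either of the two operators. The small scale statement is verified case by case in Sections \ref{sec:cont}--\ref{sec:min}.

Constants denoted by $C$ and $\theta$ may change from line to line. They never depend on the times $n$ and $N$ or on the points under consideration.

\subsection{Comparison functions}\label{sec:comparison}

By decreasing $\sigma$, we may assume that $2+\sigma\le q$ and $2\alpha+\sigma<q$. Put $\gamma=\sigma/2$ and
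\[
w(\xi)=(1+\abs\xi^2)^{-q/2},\qquad W(x,t)=t^{-\alpha}w(x/\sqrt t),\qquad V=t^{-\gamma}W.
\]
We write $\Phi_n=\Phi(\cdot,n)$, and similarly for other functions. Observe that $\Phi\le CW$ and $w(\xi+h)\le C(1+\abs h)^qw(\xi)$. In particular, $T^+w\le Cw$.

Let $Z=\Phi$ or $Z=V$. The norm in \eqref{eq:EK} of $Z$ is at most $Cw(\xi)$. Considering $\abs h<1$ and $\abs h\ge1$ separately, we see that the remainder in the second order Taylor expansion of $Z(\xi+h,1)$ at $h=0$ is at most $Cw(\xi)(\abs h^{2+\sigma}+\abs h^q)$. We take $\xi=x/\sqrt n$ and $h=Y/\sqrt n$, and expand in time as well. By self-similarity, \eqref{eq:elliptic} and \eqref{eq:moment}, we obtain
\begin{equation}\label{eq:Phi-error}
\abs{\Phi_{n+1}-T\Phi_n}\le C_1n^{-1-\gamma}W_n
\end{equation}
and
\[
\begin{split}
V_{n+1}-T^+V_n&\ge\big(\partial_tV-F^+(D^2V)\big)(\cdot,n)-Cn^{-1-\gamma}V_n\\
&\ge n^{-1}V_n\Big(\frac q2-\alpha-\gamma-\frac C{1+\abs\xi^2}-Cn^{-\gamma}\Big).
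\end{split}
\]
Let $3\kappa=q/2-\alpha-\gamma>0$. On the bounded set of those $\xi$ for which $C/(1+\abs\xi^2)>\kappa$, we have $W_n\le C\Phi_{n+1}$. Hence, for large $n$,
\begin{equation}\label{eq:V-error}
V_{n+1}-T^+V_n\ge n^{-1-\gamma}\big(\kappa W_n-C_2\Phi_{n+1}\big).
\end{equation}

\begin{lemma}\label{lem:barrier}
There are $A$ and $N_0$, depending only on $F$, $\lambda$, $\Lambda$, $q$ and the bound in \eqref{eq:moment}, with the following property. If $N\ge N_0$, $c\ge0$ and $\eta\ge cN^{-\gamma}$, then there are bounded continuous functions $U_n^\pm$, $n\ge N$, such that
\[
U^+_{n+1}\ge TU_n^+,\qquad U^-_{n+1}\le TU_n^-
\]
and
\begin{equation}\label{eq:barrier}
0\le\pm(U_n^\pm-c\Phi_n)\le A\eta\big(\Phi_n+(N/n)^\gamma W_n\big).
\end{equation}
Moreover, $U_N^+\ge c\Phi_N+\eta W_N$. If $c\ge A\eta$, then $U_N^-\le c\Phi_N-\eta W_N$, and otherwise $U_n^-=0$.
\end{lemma}

\begin{proof}
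Let $A_0=\max\{1,2C_1/\kappa\}$ and $K=A_0\eta N^\gamma$, and define
\[
c_n^\pm=c\pm KC_2\sum_{i=N}^{n-1}i^{-1-\gamma},\qquad U_n^\pm=c_n^\pm\Phi_n\pm KV_n.
\]
Then $\abs{c_n^\pm-c}\le C_3KN^{-\gamma}$. With $A=A_0(1+C_3)$, this gives \eqref{eq:barrier} and the inequalities at time $N$. If $c\ge A\eta$, then $c_n^-\ge0$. If $c<A\eta$, we replace $U_n^-$ by zero, which also satisfies \eqref{eq:barrier}.

Since $K\ge A_0c$, we have $C_1c_n^\pm\le\kappa K$ as soon as $C_1C_3N_0^{-\gamma}\le\kappa/2$. By \eqref{eq:diff}, \eqref{eq:Phi-error} and \eqref{eq:V-error},
\[
\begin{split}
TU_n^+&\le c_n^+T\Phi_n+KT^+V_n\\
&\le U_{n+1}^++(C_1c_n^+-\kappa K)n^{-1-\gamma}W_n\le U^+_{n+1}.
\end{split}
\]
In the same way $TU_n^-\ge c_n^-T\Phi_n-KT^+V_n\ge U_{n+1}^-$ when $c\ge A\eta$.
\end{proof}

Until the end of Section \ref{sec:large}, let $\varphi$ be any Borel function with $0\le\varphi\le Cw$. Since $T^+w\le Cw$, we have $u_n\le CW_n$ for $1\le n\le N_0$. Comparison with $U^+$ for $c=0$ then gives
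\begin{equation}\label{eq:upper}
0\le u_n\le CW_n\le Cn^{-\alpha}\qquad\text{in }\R^d\text{ for all }n\ge1.
\end{equation}
Define
\[
\begin{split}
c^*&=\inf\{c\ge0:\ u_n\le c\Phi_n+o(1)W_n\text{ on }\Gamma_n\},\\
c_*&=\sup\{c\ge0:\ u_n\ge c\Phi_n-o(1)W_n\text{ on }\Gamma_n\},
\end{split}
\]
where $o(1)$ is a sequence of numbers tending to zero. All the sets $\Gamma_n$ meet a fixed ball, and therefore $0\le c_*\le c^*<\infty$. Since $\Phi\le CW$, both extrema are attained. Thus there are $\eta_n\to0$ such that $\eta_n\ge c^*n^{-\gamma}$ and
\begin{equation}\label{eq:trap}
c_*\Phi_n-\eta_nW_n\le u_n\le c^*\Phi_n+\eta_nW_n\qquad\text{on }\Gamma_n.
\end{equation}
Comparison with $U^\pm$ also shows that, for $N$, $c$ and $\eta$ as in Lemma \ref{lem:barrier},
\begin{equation}\label{eq:stability}
\begin{split}
u_N\le c\Phi_N+\eta W_N\text{ on }\Gamma_N\quad&\Longrightarrow\quad c^*\le c+A\eta,\\
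u_N\ge c\Phi_N-\eta W_N\text{ on }\Gamma_N\quad&\Longrightarrow\quad c_*\ge c-A\eta.
\end{split}
\end{equation}

\section{Large scale estimates}\label{sec:large}

By a \emph{supersolution} we mean a sequence of bounded, universally measurable functions $f_n:\Gamma_n\to[0,\infty)$, $N\le n\le2N$, such that $f_{n+1}\ge T^-f_n$ on $\Gamma_{n+1}$. We use two of them. Apply Lemma \ref{lem:barrier} with $\eta=\eta_N$, taking $c=c^*$ for $U^+$ and $c=c_*$ for $U^-$. By \eqref{eq:trap} and \eqref{eq:diff},
\[
f_n^+=U_n^+-u_n\qquad\text{and}\qquad f_n^-=u_n-U_n^-
\]
are supersolutions, and by \eqref{eq:barrier},
\begin{equation}\label{eq:f}
\begin{split}
0&\le f_n^+-(c^*\Phi_n-u_n)\le C\eta_NW_n,\\
0&\le f_n^--(u_n-c_*\Phi_n)\le C\eta_NW_n.
\end{split}
\end{equation}

\subsection{Almost extremal points}

\begin{lemma}\label{lem:spread}
For $r,R>0$ there is $\theta>0$ such that the following holds for large $N$. If $f$ is a supersolution, $\abs{x_0}\le R\sqrt N$ and $f_N\ge1$ on $\Gamma_N\cap B(x_0,r\sqrt N)$, then $f_{2N}\ge\theta$ on $\Gamma_{2N}\cap B(0,R\sqrt N)$.
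\end{lemma}

\begin{proof}
Let $b=d\Lambda/(2\lambda)$ and $v(\xi,t)=t^{-b}\exp(-\abs\xi^2/(4\lambda t))$. By \eqref{eq:elliptic},
\[
F^-(D^2v)\ge\Big(\frac{\abs\xi^2}{4\lambda t^2}-\frac bt\Big)v=\partial_tv.
\]
Let $m>0$ be the minimum of $v$ over $\ol B(0,2R)\times[1,2]$. Choose $\tau\in(0,1)$ so small that $v(\xi,\tau)\le m/3$ for $\abs\xi\ge r$, and set
\[
v_n(x)=v\Big(\frac{x-x_0}{\sqrt N},\tau+\frac{n-N}N\Big).
\]
Then $\tau^{-b}f_N\ge v_N-m/3$ on $\Gamma_N$. The derivatives of $v$ are bounded for $t\ge\tau$, and thus Taylor's formula gives $v_{n+1}\le T^-v_n+CN^{-1-\gamma}$. By induction, $\tau^{-b}f_{2N}\ge v_{2N}-m/3-CN^{-\gamma}$ on $\Gamma_{2N}$. The claim follows with $\theta=\tau^bm/3$.
\end{proof}

\begin{lemma}\label{lem:points}
Let $r,R,\eps>0$. If $N$ is large and $\abs{x_0}\le R\sqrt N$, then $\Gamma_N\cap B(x_0,r\sqrt N)$ contains points $x$ and $x'$ such that
\[
u_N(x)>c^*\Phi_N(x)-\eps N^{-\alpha},\qquad u_N(x')<c_*\Phi_N(x')+\eps N^{-\alpha}.
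\]
\end{lemma}

\begin{proof}
By increasing $R$, we may assume that $\Phi_{2N}\le W_{2N}/(2A)$ outside $B(0,R\sqrt N)$. Suppose that for arbitrarily large $N$ some ball contains no point $x$ as above. Then $c^*>0$, because $u_N\ge0$. By \eqref{eq:f} and Lemma \ref{lem:spread}, $f^+_{2N}\ge\theta\eps N^{-\alpha}$ on $\Gamma_{2N}\cap B(0,R\sqrt N)$. Hence there is $\eps_1\in(0,c^*]$, independent of $N$, such that
\begin{equation}\label{eq:gain}
f_{2N}^+\ge\eps_1\Phi_{2N}-\frac{\eps_1}{2A}W_{2N}\qquad\text{on all of }\Gamma_{2N}.
\end{equation}
Together with \eqref{eq:f}, this gives
\[
u_{2N}\le(c^*-\eps_1)\Phi_{2N}+\Big(\frac{\eps_1}{2A}+C\eta_N\Big)W_{2N}\qquad\text{on }\Gamma_{2N}.
\]
By \eqref{eq:stability}, we get $c^*\le c^*-\eps_1/2+CA\eta_N$, which is false for large $N$.

If there is no point $x'$, then \eqref{eq:gain} holds for $f^-$ with some $\eps_1>0$. The second line of \eqref{eq:stability} then leads to the contradiction $c_*\ge c_*+\eps_1/2-CA\eta_N$.
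\end{proof}

\subsection{Counting the points}

The set where a supersolution is small may have measure zero, so we count separated points instead. Ellipticity enters through the number
\[
\rho=\frac12\inf_{\mu\in\PP,\ \abs e=1}\E_\mu(e\cdot Y)_+.
\]
It is positive. Indeed, $\E_\mu(e\cdot Y)_+=\frac12\E_\mu\abs{e\cdot Y}$, and by H\"older's inequality
\[
2\lambda\le\E_\mu\abs{e\cdot Y}^2\le(\E_\mu\abs{e\cdot Y})^{\frac{q-2}{q-1}}(\E_\mu\abs Y^q)^{\frac1{q-1}}.
\]

\begin{lemma}\label{lem:count}
There is $\theta>0$ with the following property. Let $f$ be a supersolution with $f_{2N}(x_0)\le1$ at some $x_0\in\Gamma_{2N}\cap B(0,\sqrt N)$. Then there are $n\in(N,2N]$ and a $\rho$-separated set $E\subset\Gamma_n\cap B(0,3\sqrt N)$ such that $\#E\ge\theta N^{d/2}$ and $f_n\le4$ on $E$.
\end{lemma}

\begin{proof}
Let $D=1+2d\Lambda$, so that $\E_\mu\abs Y^2\le D-1$. Put $g_n=Nf_n/4$ and
\[
H_n(y)=\inf_{x\in\Gamma_n}\big(g_n(x)+\abs{x-y}^2\big)-(n-N),\qquad y\in\R^d.
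\]
These functions are continuous, $H_N\ge0$, and $H_{2N}\le-N/2$ on the ball $B=B(x_0,\sqrt N/2)$. For a given $n>N$, consider the paraboloids
\[
P_y(x)=H_{n-1}(y)+(n-1-N)-\abs{x-y}^2.
\]
By the definition of $H_{n-1}$, and since $g_n\ge T^-g_{n-1}$,
\begin{equation}\label{eq:below}
g_{n-1}\ge P_y\text{ on }\Gamma_{n-1},\qquad g_n\ge P_y-(D-1)\text{ on }\Gamma_n.
\end{equation}
The second inequality says that $H_n\ge H_{n-1}-D$.

For each $y\in B$, the sequence $\min\{0,H_n(y)\}$ thus goes from $0$ to at most $-N/2$, and it never falls by more than $D$ in one step. It must strictly decrease at least $N/(2D)$ times. Integrating over $y$, we find $n\in(N,2N]$ for which the set
\[
\Omega=\big\{y\in B:\ H_n(y)<\min\{0,H_{n-1}(y)\}\big\}
\]
has measure at least $\abs B/(2D)$. Fix this $n$. For $y\in\Omega$, choose $x=x(y)\in\Gamma_n$ such that
\[
g_n(x)+\abs{x-y}^2-(n-N)<\min\{0,H_{n-1}(y)\}.
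\]
Then $f_n(x)\le4$, $\abs x<3\sqrt N$ and
\begin{equation}\label{eq:touch}
g_n(x)\le P_y(x)+1.
\end{equation}

Let $y,y'\in\Omega$, and suppose that $x=x(y)$ and $x'=x(y')$ satisfy $\abs{x-x'}\le\rho$. We claim that $\abs{y-y'}\le D/\rho$. The function $\ell=P_{y'}-P_y$ is affine with gradient $2(y'-y)$. By \eqref{eq:touch} for $y'$ and \eqref{eq:below} for $y$, we have $\ell(x')\ge-D$. Consequently,
\[
\ell(x+Y)_+\ge2\big((y'-y)\cdot Y\big)_+-2\rho\abs{y-y'}-D,
\]
and $\E_\mu\ell(x+Y)_+\ge2\rho\abs{y-y'}-D$ for every $\mu\in\PP$. On the other hand, $g_{n-1}\ge\max\{P_y,P_{y'}\}=P_y+\ell_+$ on $\Gamma_{n-1}$. Therefore
\[
P_y(x)+1\ge g_n(x)\ge P_y(x)-(D-1)+2\rho\abs{y-y'}-D,
\]
which proves the claim.

Finally, let $E$ be a maximal $\rho$-separated subset of $\{x(y):y\in\Omega\}$. By the claim, $\Omega$ is covered by $\#E$ closed balls of radius $D/\rho$. Since $\abs\Omega\ge\abs B/(2D)$, the lemma follows.
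\end{proof}

\subsection{Reduction to the small scale}

Define the \emph{advantage} of the controller by
\[
a_n=\begin{cases}
n^\alpha(u_n-c_*\Phi_n)&\text{if }T=T^+,\\
n^\alpha(c^*\Phi_n-u_n)&\text{if }T=T^-.
\end{cases}
\]
By \eqref{eq:upper} and \eqref{eq:trap}, $\abs{a_n}\le C$, and $a_n\ge-\eta_n$ on $\Gamma_n$. The controller is free to use any $\mu\in\PP$, and $\abs{D^2\Phi}+\abs{\partial_t\Phi}\le Ct^{-\alpha-1}$. Thus in both cases
\begin{equation}\label{eq:any}
a_{n+1}(x)\ge\E_\mu a_n(x+Y)-C/n
\end{equation}
for every $\mu\in\PP$. By averaging, this also holds for $\mu=\nu$.

\begin{proposition}\label{prop:gap}
Suppose that for every $\eps>0$ there are $\eps',r>0$ and an integer $j\ge0$ such that, for large $n$ and all $x\in\Gamma_n$,
\begin{equation}\label{eq:small}
a_n(x)\ge\eps\quad\Longrightarrow\quad a_{n+j}\ge\eps'\ \text{ on }\Gamma_{n+j}\cap B(x-js,r).
\end{equation}
Then $c_*=c^*$.
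\end{proposition}

\begin{proof}
Suppose that $c_*<c^*$, and choose $\eps>0$ such that $(c^*-c_*)\Phi(\xi,1)\ge2\eps$ for $\abs\xi\le3$. Let $f=f^\pm$ if $T=T^\pm$, and let $N$ be large. By \eqref{eq:f} and Lemma \ref{lem:points} at time $2N$, there is $x_0\in\Gamma_{2N}\cap B(0,\sqrt N)$ with $f_{2N}(x_0)\le\frac\eps4(2N)^{-\alpha}$. We apply Lemma \ref{lem:count} to a multiple of $f$, and obtain $n$ and $E$ such that $f_n\le\eps n^{-\alpha}$ on $E$. By \eqref{eq:f},
\[
a_n\ge n^\alpha\big((c^*-c_*)\Phi_n-f_n\big)\ge\eps\qquad\text{on }E.
\]
Put $E'=E-js\subset\Gamma_{n+j}\cap B(0,4\sqrt N)$. By \eqref{eq:small}, we have $a_{n+j}\ge\eps'$ on $\Gamma_{n+j}\cap O$, where $O$ is the union of the balls $B(y,r)$, $y\in E'$. We may assume that $r\le\rho/2$, so that these balls are disjoint.

Let $t\in(0,1/2)$ and $k=\lfloor tN\rfloor$. Cover $B(0,4\sqrt N)$ by at most $C(N/k)^{d/2}$ balls of radius $\sqrt k/2$ with centers in $B(0,4\sqrt N)$. One of them, say $B$, contains at least $\theta_1k^{d/2}$ points of $E'$, where $\theta_1>0$ does not depend on $t$. Set $m=n+j+k\in[N,3N]$. If $x\in\Gamma_m\cap B$ and $y\in E'\cap B$, then $y-x\in ks+\G$ and $\abs{y-x}\le\sqrt k$. Hence \eqref{eq:stone} gives $\nu^{*k}(O-x)\ge\theta_2$ for large $N$, where $\theta_2>0$ does not depend on $t$ either. Iterating \eqref{eq:any} with $\mu=\nu$, we get
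\[
a_m(x)\ge\theta_2\eps'-\eta_{n+j}-Ct\qquad\text{for all }x\in\Gamma_m\cap B.
\]
Fix $t$ so that $Ct\le\theta_2\eps'/4$. Then $a_m\ge\theta_2\eps'/2$ on $\Gamma_m\cap B$ for large $N$. The radius of $B$ is at least a fixed multiple of $\sqrt m$, so this contradicts Lemma \ref{lem:points} at time $m$.
\end{proof}

\section{Continuous pay-offs}\label{sec:cont}

In this section we prove Theorem \ref{thm:main}. Let $T=T^+$, and let $\omega$ be the modulus of continuity of $\varphi$.

\subsection{Existence of the limit}

We run the walks from $x$ and $x+h$ with the same controls and the same steps. If $\abs h\le1$, then $\abs{\varphi(\cdot+h)-\varphi}\le C\omega(\abs h)w$, and thus \eqref{eq:diff} gives
\begin{equation}\label{eq:copy}
\abs{u_n(x+h)-u_n(x)}\le C\omega(\abs h)\,(T^+)^nw(x).
\end{equation}
By \eqref{eq:upper} for the pay-off $w$, it follows that
\begin{equation}\label{eq:equi}
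n^\alpha\abs{u_n(x+h)-u_n(x)}\le C\omega(\abs h).
\end{equation}
Hence \eqref{eq:small} holds with $j=0$ and $\eps'=\eps/2$, and $c_*=c^*$. Denote this number by $L(z)$. It only depends on $z+\G$, and by \eqref{eq:trap},
\begin{equation}\label{eq:weighted}
u_n=L(z)\Phi_n+o(1)W_n\qquad\text{uniformly on }z-ns+\G.
\end{equation}

For a bounded sequence $x_n\in z-ns+\G$, we have $n^\alpha u_n(x_n+h)\to L(z+h)$. Thus \eqref{eq:equi} yields $\abs{L(z+h)-L(z)}\le C\omega(\abs h)$. The differences in \eqref{eq:llt} therefore have a common modulus of continuity. Since $\R^d/\G$ is compact, for every $\eps>0$ there are finitely many cosets whose union is $\eps$-dense in $\R^d$. Applying \eqref{eq:weighted} to each of them, we obtain \eqref{eq:llt}.

\subsection{Positivity}

If $\varphi=0$ on $z+\G$, then $u_n=0$ on $\Gamma_n$ and $L(z)=0$. Otherwise $\varphi$ has a positive lower bound on a ball centered at a point of $z+\G$. Choose $R$ so that $\Phi(\xi,1)\le w(\xi)/(2A)$ for $\abs\xi\ge R$. Since
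\[
u_N(x)\ge\int\varphi(x+y)\,d\nu^{*N}(y),
\]
by \eqref{eq:stone} we may fix $N\ge N_0$ such that $N^{-\gamma}\le1/(2A)$ and $u_N$ has a positive lower bound on $\Gamma_N\cap B(0,R\sqrt N)$. For a small $c>0$, we then have
\[
u_N\ge c\Phi_N-\frac c{2A}W_N\qquad\text{on }\Gamma_N,
\]
and \eqref{eq:stability} gives $L(z)\ge c/2$. Theorem \ref{thm:main} is proved.

\section{Balls and points}\label{sec:ball}

We turn to Theorem \ref{thm:ball}, so now $T=T^+$ and $\Gamma_n=\R^d$. If $\delta>0$, then $\varphi$ dominates a nonzero continuous pay-off, and $c_*>0$ by Section \ref{sec:cont}. In case (iii), we have $u_j\ge\beta^j$ on $B(0,r)$, and the same argument applied to $u_j$ gives $c^*>0$ also for $\delta=0$. By \eqref{eq:trap}, it remains to show that $c_*=c^*$.

\subsubsection*{\bf Case (i)}
Denote the constants for the radius $\delta$ by $c_*(\delta)$ and $c^*(\delta)$. If $\delta<\delta'$, there is a continuous pay-off between the two indicators. By \eqref{eq:weighted}, it follows that $c^*(\delta)\le c_*(\delta')$. The open intervals $(c_*(\delta),c^*(\delta))$ are thus pairwise disjoint, and at most countably many of them are nonempty.

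\subsubsection*{\bf Case (ii)}
Fix $h$ with $\abs h\le1$, and let $D_n=\sup\abs{u_n(\cdot+h)-u_n}$. We use the same control $\mu$ at $x$ and at $x+h$. The uniform part of $\mu$ gives averages of $u_n$ over two balls of radius $r$ whose centers differ by $h$. As in the coupling argument of Luiro and Parviainen \cite[Section 4]{LP18}, we cancel the integrals over the intersection of the balls. What is left of the balls has measure at most $C\abs h$. For the remaining part of $\mu$, the two walks take the same step. By \eqref{eq:upper}, we get
\[
D_{n+1}\le(1-\beta)D_n+C\abs h(n+1)^{-\alpha}.
\]
Iteration gives $n^\alpha D_n\le n^\alpha(1-\beta)^n+C\abs h$. Thus \eqref{eq:small} holds with $j=0$.

\subsubsection*{\bf Case (iii)}
If $a_n(x)\ge0$ and $\mu(\{y\})\ge\beta$ for some $\mu\in\PP$, then \eqref{eq:any} implies
\[
a_{n+1}(x-y)\ge\beta a_n(x)-\eta_n-C/n.
\]
Applying this $j$ times, we see that $a_n(x)\ge\eps$ implies $a_{n+j}\ge\beta^j\eps/2$ on $B(x,r)$ for large $n$. This is \eqref{eq:small}, and Theorem \ref{thm:ball} follows.

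\begin{remark}\label{rem:full}
Let us check (iii) for $\mathcal E_{\lambda,M}$. Observe that this condition forces $\G=\R^d$. Suppose first that $2d\lambda<M^2$. For $\abs y<M$ and small $\beta>0$, set
\[
m=-\frac{\beta y}{1-\beta},\qquad\Sigma=\frac{2\lambda I-\beta\,y\otimes y}{1-\beta}-m\otimes m.
\]
Put the mass $\beta$ at $y$, and divide the rest equally among the $2d$ points $m\pm\sqrt d\,\Sigma^{1/2}e_i$. The resulting measure is centered with covariance $2\lambda I$. If $\beta$ is small enough, independently of $y$, it is supported in $\ol B(0,M)$. Thus (iii) holds with $j=1$.

Otherwise $\lambda=1$ and $M=\sqrt{2d}$. The family then contains the uniform distribution on $\{\pm Me_i\}$ for every orthonormal basis $(e_i)$. If $d\ge2$, this gives (iii) with $j=2$. If $d=1$, the family consists of a simple random walk alone.
\end{remark}

\section{Minimal probabilities}\label{sec:min}

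Next we prove Theorem \ref{thm:min}. If $\G$ is discrete, then \eqref{eq:small} is trivially true with $j=0$ and a small $r$. Suppose then that \eqref{eq:reach} holds. By Lemma \ref{lem:points}, $c_*>0$. The estimate \eqref{eq:copy} is still valid, but its right hand side may decay more slowly than $n^{-\alpha}$. We therefore use it only at one fixed time, and then rely on the concavity of $T^-$.

Let $\eta=c_*/A$, and fix $N\ge N_0$ with $\eta_N\le\eta/2$. Take $U^-$ from Lemma \ref{lem:barrier} with $c=c_*$ and this $\eta$. By \eqref{eq:trap} and \eqref{eq:barrier},
\[
U_N^-\le u_N-\frac\eta2W_N\ \text{ on }\Gamma_N,\qquad U_n^-\ge-c_*n^{-\alpha}\ \text{ for }n\ge N.
\]
Let $h\in\G$ with $\abs h\le1$. By \eqref{eq:copy} and $T^+w\le Cw$, there is a number $K_N$, independent of $h$, such that
\[
u_N(\cdot+h)\le u_N+K_N\omega(\abs h)W_N.
\]
Suppose that $h$ is so small that $t=2K_N\omega(\abs h)/\eta\le1$. Then
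\[
(1-t)u_n(\cdot+h)+tU_n^-\le u_n\qquad\text{on }\Gamma_n
\]
for $n=N$. Since $T^-$ is concave and monotone, the same holds for all $n\ge N$. Together with \eqref{eq:upper}, this gives $u_n(x+h)\le u_n(x)+Ctn^{-\alpha}$, and hence
\[
a_n(x+h)\ge a_n(x)-Ct-Cn^{-1/2}\qquad\text{for }x\in\Gamma_n.
\]
As $t\to0$ when $h\to0$, we obtain \eqref{eq:small} with $j=0$. The theorem follows from Proposition \ref{prop:gap} and \eqref{eq:trap}.

\begin{remark}
Suppose that $\G=\R^d$ and that \eqref{eq:reach} holds for the indicator of $\ol B(0,\delta_0)$. For bounded steps, the latter is a consequence of the reachability assumption, see \cite[Section 2.3]{AZ16}. The argument for case (i) in Section \ref{sec:ball} then gives \eqref{eq:conj} for the minimal probabilities, for all $\delta>\delta_0$ outside a countable set.
\end{remark}

\section{Counterexamples}\label{sec:examples}

Finally, we show that exceptional radii exist, and that the strict inequality in \eqref{eq:moment} is needed. In this section $T=T^+$, and $\mu_0$ is the uniform distribution on $\{-1,0,1\}^d$. In each example, all the measures of $\PP$ have the same covariance as $\mu_0$, so that $\alpha=d/2$.

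\subsection{An exceptional radius}

Let $d=1$ and $\delta=1$. Let $\mu_1$ be the uniform distribution on $[-\sqrt2,\sqrt2]$, and let
\[
\PP=\{\mu_0,\ (1-\eps)\mu_0+\eps\mu_1\}.
\]
This family is nonlattice. It also satisfies the reachability assumption of \cite{AZ16}, because $u_n\ge3^{-n}$ on $[-n,n]$. We take $q=3$, and observe that $\Phi$, $A$ and $N_0$ do not depend on $\eps$.

Let $p_n(x)=\mu_0^{*n}(\{-x\})$. By \eqref{eq:weighted} for the family $\{\mu_0\}$, there is $L_0>0$ such that $p_n=L_0\Phi_n+o(1)W_n$ on $\Z$. The target contains three integers, and thus
\[
\liminf_{n\to\infty}\sqrt n\,u_n(0)\ge3L_0.
\]
On the other hand, a walk started outside $\Z$ almost surely never visits $\Z$. Hence $u_n=v_n$ on $\R\setminus\Z$, where $v_n$ is the value for the open target $(-1,1)$. The function $v_N$ vanishes for $\abs x\ge2N+1$, and
\[
v_N(x)\le p_N(\lfloor x\rfloor)+p_N(\lfloor x\rfloor+1)+N\eps.
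\]
Choosing first $N$ large and then $\eps$ small, we get $v_N\le2L_0\Phi_N+\frac{L_0}{2A}W_N$ on $\R$. By \eqref{eq:stability},
\[
\limsup_{n\to\infty}\sqrt n\,u_n(1/2)\le\tfrac52L_0.
\]
Thus \eqref{eq:conj} fails for this family and this radius.

\subsection{The moment assumption}

Let $0\le\varphi\le1$ be continuous and compactly supported with $\varphi(0)=1$. We show that $n^\alpha u_n(0)$ can be unbounded if $q=\max\{2,2\alpha\}$.

\subsubsection*{\bf Case $q=2\alpha>2$}
Let $d\ge3$ and $q=d$. The matrices $x\otimes x$, $x\in\{-1,0,1\}^d$, span the symmetric matrices. Thus for $y\in\Z^d\setminus\{0\}$ there is an even signed measure $\tau_y$ on $\{-1,0,1\}^d$, of total variation at most $C\abs y^{2-d}$, such that
\[
\mu_y=\mu_0+\abs y^{-d}(\delta_y+\delta_{-y})+\tau_y
\]
has the same mass and second moments as $\mu_0$. It is a probability measure when $\abs y$ is large. Let $\PP$ consist of $\mu_0$ and these probability measures. Their moments of order $d$ are bounded.

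The controller uses $\mu_0$ for $n$ steps and then aims a long jump at the origin. By \eqref{eq:stone} for $\mu_0$, this gives, for large $n$,
\[
u_{n+1}(0)\ge\theta n^{-d/2}\sum_{y\in\Z^d,\ C\le\abs y\le\sqrt n}\abs y^{-d}\ge\theta' n^{-d/2}\log n.
\]

\subsubsection*{\bf Case $q=2>2\alpha$}
Let $d=1$. Given integers $1=m_1<m_2<\cdots$, let $\mu$ put the mass $\frac13 2^{-i}m_i^{-2}$ at each of the points $\pm m_i$, and the remaining mass at the origin. Its variance is $2/3$, like that of $\mu_0$. We take $\PP=\{\mu_0,\mu\}$, and choose the integers inductively.

Let $\mu^j$ be defined like $\mu$, but using only $i\le j$, and let $u^j_n$ be the value for the family $\{\mu_0,\mu^j\}$. The two variances in this family differ, and therefore its exponent is strictly smaller than $1/2$, see \cite{AT10} and \cite[Section 1]{AZ16}. By Theorem \ref{thm:main}, there is $n_j$ such that $\sqrt{n_j}\,u^j_{n_j}(0)\ge j$. Choose $m_{j+1}>\max\{m_j,n_j\}$. The total variation distance between $\mu$ and $\mu^j$ is then at most $n_j^{-2}$, whatever the later choices are. Hence $\abs{u_{n_j}-u^j_{n_j}}\le1/n_j$, and
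\[
\sqrt{n_j}\,u_{n_j}(0)\ge j-1.
\]
Thus, in contrast to Gnedenko's theorem, finite variance is not enough even for two step distributions on $\Z$.

\end{document}
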